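# Bi-Lipschitz rigidity of self-affine attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-digit self-affine attractors (2-attractors) in $\mathbb R^d$ are bi-Lipschitz equivalent only when they are affinely similar. This settles in every dimension a conjecture of Protasov and Zaitseva, who proved it for isotropic dilations. The result is deduced from a rigidity theorem for any number of digits. Let a connected attractor have a non-isotropic dilation matrix all of whose powers are irreducible. If it is bi-Lipschitz equivalent to another attractor with an irreducible matrix, then suitable powers of the two matrices are conjugate over $\mathbb Q$, and the two boundaries have open pieces that are affine images of each other.

## 1. Introduction

Let $M$ be an integer $d\times d$ matrix which is *expanding*, that is, has no eigenvalues in the closed unit disc. Put $m=|\det M|$, and let the set of *digits* $D\subset\mathbb Z^d$ contain one point of each class of $\mathbb Z^d/M\mathbb Z^d$.

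**Definition 1.** The *attractor* generated by $M$ and $D$ is
$$G(M,D)=\Big\{\sum_{j=1}^\infty M^{-j}a_j\ :\ a_j\in D\Big\}.$$

This set is compact and is the closure of its interior [LW96]. It is a *tile* if its integer translates cover $\mathbb R^d$ with overlaps of measure zero. It is a *2-attractor* if $m=2$. The matrix and the attractor are *isotropic* if $M$ is diagonalizable over $\mathbb C$ and all its eigenvalues have the same modulus.

Two subsets of $\mathbb R^d$ are *bi-Lipschitz equivalent* if there is a bijection $f$ between them such that $f$ and $f^{-1}$ are Lipschitz. We do not require $f$ to extend to a bi-Lipschitz map of the whole space.

Protasov and Zaitseva [PZ] showed that each dimension has at most three isotropic 2-attractors up to affine similarity, and that these are homeomorphic but not bi-Lipschitz equivalent. They conjectured that 2-attractors which are not affinely similar are never bi-Lipschitz equivalent [PZ, Conjecture 1]. In the isotropic case it suffices to compare three numerical values of a regularity exponent. The non-isotropic types are infinite in number as $d$ varies, and no numerical exponent is known to separate them.

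**The fundamental results.** We prove the conjecture in all dimensions and give the resulting classification in terms of characteristic polynomials (Theorem 1). The main step is Theorem 2, which allows any number of digits. It says that the metric geometry of a connected, non-isotropic, totally irreducible attractor determines its dilation matrix up to powers and rational conjugation.

The rigidity comes from anisotropy. Small pieces of such an attractor are almost flat and lie along the subspace $E$ of slowest expansion. Linear functionals on $E$ have local maxima on the attractor, which we call *peaks*, and these are dense in the boundary (Section 4). After rescaling, a bi-Lipschitz map becomes linear along $E$ (Section 5). Connectedness and a volume count force it to take peaks to peaks. Peaks differ by rational vectors, so the linear map is rational and belongs to a finite set. Two different scales therefore give the same map, which yields the conjugacy (Section 6). Section 7 treats the boundaries, and Section 8 the two-digit case.

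**A brief survey of the literature.** The closest work is [PZ]. The affine theory of 2-attractors goes back to [Gel, HSV], and the problem of counting them was taken up in [PZ, Dub].

Lipschitz equivalence of self-similar sets has been studied mostly for Cantor sets [CP, FM, RRW], where arithmetic relations between contraction ratios appear as necessary conditions. See [Ch] for graph-directed sets and [FW] for a commensurability theorem about two systems generating the same set. For self-affine carpets see [LLM, BK]. We know of no earlier result that recovers the dilation matrix of a connected tile from its bi-Lipschitz class.

Two ideas are borrowed. Zooming in at a point of differentiability, and then using a discrete pattern to make the derivative arithmetic, is the scheme of the rigidity theorems of Mostow [Mos] and Schwartz [Sch]. The digit-by-digit description of extreme points is used in [SW] and [PZ, Section 7].

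**Notation.** We write $|x|$ for a Euclidean norm, $|S|$ for Lebesgue measure and $B(x,\rho)$ for an open ball. Statements of [PZ] are numbered as in the arXiv version of July 2020.

## 2. The rigidity theorems

An integer matrix is *totally irreducible* if each of its positive powers has a characteristic polynomial irreducible over $\mathbb Q$. Equivalently, its characteristic polynomial is irreducible and no quotient of two distinct eigenvalues is a root of unity. We apply the same term to that polynomial. Monic polynomials are *opposite* if their roots are obtained from one another by a change of sign.

We shall see in Lemma 8 that the characteristic polynomial of a non-isotropic 2-attractor has a unique representation $P(z)=p(z^k)$ with $p$ totally irreducible.

**Theorem 1.** *Two 2-attractors in $\mathbb R^d$ are bi-Lipschitz equivalent if and only if they are affinely similar. For non-isotropic 2-attractors with polynomials $p_1(z^{k_1})$ and $p_2(z^{k_2})$, represented as above, this happens exactly when $k_1=k_2$ and $p_1,p_2$ are equal or opposite.*

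The case of main interest in the next theorem is $k=1$. Cartesian powers are included because Theorem 1 needs them.

**Theorem 2.** *Let $G_0$ be a connected attractor whose matrix $M_0$ is totally irreducible and not isotropic. Let $G=G_0^k\subset\mathbb R^d$, with the matrix $M=\operatorname{diag}(M_0,\dots,M_0)$. Let $G'\subset\mathbb R^d$ be an attractor whose matrix $M'$ has an irreducible characteristic polynomial. Suppose that $G$ and $G'$ are bi-Lipschitz equivalent. Then:*

*(a) there are integers $s,t\ge1$ and $Q\in GL_d(\mathbb Q)$ such that $QM^sQ^{-1}=M'^{\,t}$;*

*(b) if $k=1$, there are an invertible affine map $\Psi$ and an open set $U$ meeting $\partial G$ such that $\Psi(U\cap\partial G)=\Psi(U)\cap\partial G'$.*

**Remark 1.** Neither non-isotropy nor irreducibility can be dropped. Parallelograms are generated by the companion matrices of $z^2-2$ and $z^2-3$, and also by $\operatorname{diag}(2,3)$. In prime dimension, an irreducible non-isotropic matrix is automatically totally irreducible, since $\mathbb Q(\lambda^q)$ is then either $\mathbb Q(\lambda)$ or $\mathbb Q$. For more than two digits we do not claim a global affine similarity.

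**Remark 2.** For $k=1$, part (a) makes the number field of an eigenvalue a bi-Lipschitz invariant. For example, the companion matrix of $z^2-z-m$, $m\ge4$, with digits $0,e_1,\dots,(m-1)e_1$ generates a topological disc [LL]. Two such discs with different quadratic fields $\mathbb Q(\sqrt{1+4m})$ are not bi-Lipschitz equivalent.

## 3. Cells, peaks, and a first invariant

We use the following theorem of Lagarias and Wang [LW97, Section 6]. *If the characteristic polynomial of $M$ is irreducible and $0\in D$, then $G(M,D)$ tiles $\mathbb R^d$ by the smallest $M$-invariant lattice containing $D$.*

After a translation and a rational change of basis, we may thus assume that $G_0$ and $G'$ are tiles. Then $G$ is a tile too. All three are connected, since $G'$ is homeomorphic to $G$. This section applies to each of them. Objects attached to $G'$ will later carry a prime.

Let $r$ be the least modulus of an eigenvalue of $M$. Write $\mathbb R^d=E\oplus F$, where the invariant subspace $E$ corresponds to the eigenvalues of modulus $r$ and $F$ to the others. Let $\pi$ be the projection onto $E$ along $F$.

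A proper invariant subspace of an irreducible matrix contains no nonzero rational vector. Applying this to each block, we see that **$\pi$ is injective on $\mathbb Q^d$.**

Since $M$ is diagonalizable, we can choose the norm so that the real invariant subspaces belonging to different moduli are orthogonal and $M$ is a similarity on each. Then
$$r^nM^{-n}\text{ is an isometry on }E\text{ and tends to }0\text{ on }F,\qquad |\pi x|\le|r^nM^{-n}x|\le|x|.\tag{1}$$

A *cell of level $n$* is a set $M^{-n}(\ell+G)$ with $\ell\in\mathbb Z^d$. It is connected, has measure $m^{-n}$, and has diameter $O(r^{-n})$.

A *mosaic* is any union of cells of level $0$. A mosaic $X$ is the closure of its interior, and is a locally finite union of cells of level $n$ for each $n\ge0$. The union of those of its cells of level $n$ that contain a point $x$ is a *star* of $x$. Stars are connected, arbitrarily small neighbourhoods of $x$ in $X$.

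Mosaics have only finitely many possible intersections with a given bounded set. We write $X_j\to X$ if, on every bounded set, $X_j$ coincides with $X$ for all large $j$. Every sequence of mosaics has a convergent subsequence.

To *zoom in* on a mosaic $X$ at a point $z$, choose $\ell_n\in\mathbb Z^d$ with $z_n=M^nz-\ell_n\in[0,1)^d$ and form the mosaics $X_n=M^nX-\ell_n$. A limit $(X_\infty,z_\infty)$ of a subsequence of $(X_n,z_n)$ is a *blow-up*. If $z\in\partial X$, then $z_\infty\in\partial X_\infty$.

**Definition 2.** A *direction* is a nonzero linear functional $v$ on $\mathbb R^d$ that vanishes on $F$. It is *generic* if it vanishes at no nonzero rational vector. A *$v$-peak* of a mosaic $X$ is a point of local maximum of $v$ on $X$.

We identify directions with nonzero elements of $E^*$. The non-generic ones lie in countably many proper subspaces. Every peak is a boundary point.

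**Lemma 1.** *Let $v$ be generic. Then $v$ has exactly one maximum point on each cell, and the maximum points of two cells of level $n$ differ by a vector of $M^{-n}\mathbb Z^d$. Every $v$-peak of a mosaic is a strict local maximum, and any two $v$-peaks differ by a rational vector.*

*Proof.* A sum $\sum_{j>n}M^{-j}a_j$ maximizes $v$ exactly when each $a_j$ maximizes $v(M^{-j}a)$ over $a\in D$. By genericity this digit is unique. Cells of the same level are translates of each other, which proves the first assertion. A peak is the maximum point of every sufficiently small cell of the mosaic that contains it. The remaining assertions follow. □

**Lemma 2.** *The number $\kappa=\log m/\log r$ is the same for $G$ and $G'$.*

*Proof.* It suffices to prove the formula
$$\kappa=\max_{x\in G}\ \limsup_{\rho\to0}\frac{\log|G\cap B(x,\rho)|}{\log\rho},$$
whose right-hand side is a bi-Lipschitz invariant. For $x\in G$, the set $G\cap B(x,\rho)$ contains a cell of level $n$ with $r^{-n}$ comparable to $\rho$. Hence the upper limit is at most $\kappa$.

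By the Borel–Cantelli lemma, for almost every direction $v$ there is $c>0$ such that
$$|v(M^{-j}(a-\tilde a))|\ge c\,j^{-2}r^{-j}\qquad(j\ge1,\ a\ne\tilde a\in D).$$
Take such a $v$ of norm one, and let $x$ be its maximum point on $G$. If an expansion of $\tilde x\in G$ differs from the maximizing expansion within the first $n$ digits, then $v(x)-v(\tilde x)\ge cn^{-2}r^{-n}$. So $G\cap B(x,cn^{-2}r^{-n})$ lies in one cell of level $n$. The upper limit at $x$ is therefore $\kappa$. □

We also need a stable version of a strict local maximum. Let $U$ be a bounded open set meeting $X$, and put $\mu=\max_{X\cap\overline U}v$. We call $U$ an *$\eta$-trap* for $v$, where $\eta>0$, if $v<\mu-2\eta$ on $X\cap\partial U$.

A strict local maximum is the maximum point of arbitrarily small traps. An $\eta$-trap for $v$ is an $\eta$-trap for all nearby directions, and so contains a peak for each of them. The following property explains the name.

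**(T)** *Let $C$ be a connected subset of a mosaic that coincides with $X$ on $\overline U$. If $C$ contains a point of $U$ where $v\ge\mu-\eta$, and the oscillation of $v$ on $C$ is at most $\eta$, then $C\subset U$.*

Indeed, $v\ge\mu-2\eta$ on $C$, so $C$ cannot meet $\partial U$.

## 4. Peaks are dense in the boundary

Until Corollary 1 we take $k=1$. Thus $M$ is totally irreducible and $F\neq0$.

**Lemma 3.** *If a mosaic $X$ is invariant under translations by a nonzero $M$-invariant subspace $H$, then $X=\varnothing$ or $X=\mathbb R^d$.*

*Proof.* The annihilator of $H$ is a proper invariant subspace of $M^T$, so it contains no nonzero integer vector. Hence $\mathbb Z^d+H$ is dense in $\mathbb R^d$. The function $x\mapsto|X\cap(x+G)|$ is continuous and $H$-invariant. Since $G$ is a tile, it takes only the values $0$ and $1$ on $\mathbb Z^d$. By density it takes only these values everywhere, so it is constant. □

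**Lemma 4.** *Let $X$ be a mosaic with $\partial X\ne\varnothing$. Then $\pi(\partial X)$ has interior points in $E$. No nonempty relatively open subset of $\partial X$ lies in a finite union of hyperplanes.*

*Proof.* By Lemma 3 there are $x\in X$ and $w\in F$ with $x+w\notin X$. We may take $x$ in the interior of $X$. For every $\tilde x$ near $x$, the segment $[\tilde x,\tilde x+w]$ meets $\partial X$ and projects to $\pi\tilde x$. This proves the first assertion.

Suppose the second fails. After shrinking the open set, we find that near some $z\in\partial X$ the boundary lies in a single hyperplane $\nu(x-z)=0$. Take a blow-up at $z$ along which the normalized functionals $\nu M^{-n}$ converge to some $\nu_\infty$. Then $\partial X_\infty$ lies in a hyperplane $\nu_\infty=\text{const}$, so $X_\infty$ is a half-space.

The functional $\nu_\infty$ vanishes on all eigenspaces except those of one modulus. Since $M$ is not isotropic, $\ker\nu_\infty$ contains a nonzero invariant subspace. This contradicts Lemma 3. □

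**Lemma 5.** *Every neighbourhood of a point $z\in\partial X$ contains a strict local maximum on $X$ of some direction.*

*Proof.* Consider the Lipschitz function $\delta=\operatorname{dist}(\cdot,X)$ in a small ball around $z$. Suppose that $\pi\nabla\delta=0$ almost everywhere in this ball. Then $\delta$ is constant on segments parallel to $E$, so a blow-up at $z$ is $E$-invariant. This contradicts Lemma 3.

Hence there is a point $y\notin X$ in the ball at which $\pi\nabla\delta\ne0$. Let $x$ be the point of $X$ nearest to $y$, and put $\nu=y-x$. Then $x$ is close to $z$, $\pi\nu\ne0$, and
$$\langle\nu,\tilde x-x\rangle\le\tfrac12|\tilde x-x|^2\qquad(\tilde x\in X).$$
Now zoom in at $x$. For $w\in X_n$, this inequality and (1) give
$$\langle\nu,r^nM^{-n}(w-x_n)\rangle\le\tfrac12r^{-n}|w-x_n|^2.$$
Along a subsequence, the functionals $\langle\nu,r^nM^{-n}\,\cdot\,\rangle$ converge to a direction $v$, and $(X_n,x_n)\to(X_\infty,x_\infty)$. Thus $v$ attains its maximum on $X_\infty$ at $x_\infty$.

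We claim that $v$ has finitely many maximum points on $G$. For distinct digits $a,\tilde a$, the vectors $M^{-j}(a-\tilde a)$ span $\mathbb R^d$. So $j\mapsto v(M^{-j}(a-\tilde a))$ is a nonzero linear combination of the sequences $\lambda^{-j}$, where $\lambda$ runs over the eigenvalues of $M$. By the Skolem–Mahler–Lech theorem [Lech], such a combination has finitely many zeros when no quotient of distinct $\lambda$'s is a root of unity. The maximizing digit is therefore unique for all large $j$, which proves the claim.

It follows that $x_\infty$ is a strict local maximum of $v$ on $X_\infty$, and hence on $X_n$ for large $n$ in the subsequence. Then $M^{-n}(x_\infty+\ell_n)$ is a strict local maximum of the direction $vM^n$ on $X$. These points tend to $x$. □

**Proposition 1.** *There is $\varepsilon>0$ with the following property. If $\mathcal V$ is an $\varepsilon$-net in the unit sphere of $E^*$, then for every mosaic $X$ the $v$-peaks with $v\in\mathcal V$ are dense in $\partial X$.*

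*Proof.* Mosaics having a boundary point in $[0,1]^d$ have finitely many possible intersections with the cube $C=(-1,2)^d$. For each intersection, Lemma 5 provides a unit direction and a trap with closure in $C$. Choose $\varepsilon$ so that each of these traps remains a trap when its direction moves by at most $\varepsilon$.

Zoom in on $X$ at $z\in\partial X$. The map $v\mapsto r^nvM^{-n}$ is an isometry of $E^*$, so it takes $\mathcal V$ to an $\varepsilon$-net. Hence, for some $v\in\mathcal V$, the mosaic $X_n$ has a $vM^{-n}$-peak in $C$. It corresponds to a $v$-peak of $X$ in $M^{-n}(C+\ell_n)$. These sets shrink to $z$. □

We return to arbitrary $k$. A *product mosaic* is a set $X=X^1\times\dots\times X^k$ whose factors are mosaics for $G_0$. Put
$$\Theta(X)=\partial X^1\times\dots\times\partial X^k.$$
A blow-up of $X$ at a point of $\Theta(X)$ is again a product mosaic with nonempty $\Theta$.

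**Corollary 1.** *Let $X$ be a product mosaic with $\Theta(X)\neq\varnothing$. Then $\pi(\Theta(X))$ has interior points in $E$. Every neighbourhood of a point of $\Theta(X)$ contains, for some generic $v$, a set of $d+1$ affinely independent $v$-peaks lying in $\Theta(X)$.*

*Proof.* The first assertion follows from Lemma 4. For the second, let $k=1$ first, and apply Proposition 1 with a finite net of generic directions. If for each $v\in\mathcal V$ the $v$-peaks in the given neighbourhood lay in a hyperplane, Lemma 4 would be violated. So for some $v$ they contain $d+1$ affinely independent points. Surrounding these by small traps gives the same conclusion for an open set of directions.

For general $k$, take such an open set for each factor and choose a generic direction in their product. Products of peaks are peaks. They lie in $\Theta(X)$ and affinely span $\mathbb R^d$. □

## 5. Rescalings of a bi-Lipschitz map

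Fix a bi-Lipschitz bijection $f:G\to G'$. For $n\ge0$ put $n'=\lceil n\log r/\log r'\rceil$, so that $1\le r'^{\,n'}/r^n<r'$. By Lemma 2, the ratio $m'^{\,n'}/m^n=(r'^{\,n'}/r^n)^\kappa$ is bounded as well.

A *rescaling* of $f$ is a map
$$h(x)=M'^{\,n'}f\big(M^{-n}(x+\ell)\big)-\ell',\qquad \ell,\ell'\in\mathbb Z^d.$$
It is a homeomorphism of the product mosaic $M^nG-\ell$ onto the mosaic $M'^{\,n'}G'-\ell'$.

Rescalings need not be uniformly bi-Lipschitz. However, (1) and the two bounded ratios give a constant $\Lambda\ge1$, the same for all rescalings, such that
$$|\pi'(h(x)-h(\tilde x))|\le\Lambda\,|r^nM^{-n}(x-\tilde x)|\le\Lambda|x-\tilde x|,\tag{2}$$
$$|\pi(x-\tilde x)|\le\Lambda\,|r'^{\,n'}M'^{-n'}(h(x)-h(\tilde x))|\le\Lambda|h(x)-h(\tilde x)|,\tag{3}$$
$$|h(S)|\le\Lambda|S|\quad\text{for measurable }S.\tag{4}$$

Extend $\pi'f$ to a Lipschitz map $\varphi:\mathbb R^d\to E'$, and put
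$$g_{n,\ell}(x)=M'^{\,n'}\big[\varphi(M^{-n}(x+\ell))-\varphi(M^{-n}\ell)\big].$$
On the domain of $h$, this map differs from $\pi'h$ by a constant. After increasing $\Lambda$, its increments satisfy the bound (2) on all of $\mathbb R^d$.

Let $\mathcal L$ be the set of all limits $(X,g)$ of sequences $(M^{n_j}G-\ell_j,\ g_{n_j,\ell_j})$ with $n_j\to\infty$, the maps converging locally uniformly. This set has three properties.

**(L1)** If $(X,g)\in\mathcal L$, then $g$ is Lipschitz and $g=g\circ\pi$. This follows from (1) and (2).

**(L2)** The set $\mathcal L$ is sequentially compact. This follows from the Arzelà–Ascoli theorem and a diagonal argument.

**(L3)** Let $(X,g)\in\mathcal L$, $n\ge0$ and $\ell\in\mathbb Z^d$. For some integer $\bar n$ with $|\bar n-n\log r/\log r'|<1$,
$$\Big(M^nX-\ell,\ \ x\mapsto M'^{\,\bar n}\big[g(M^{-n}(x+\ell))-g(M^{-n}\ell)\big]\Big)\in\mathcal L.$$
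To see this, replace $(n_j,\ell_j)$ by $(n_j+n,\,M^n\ell_j+\ell)$. Then pass to a subsequence on which $(n_j+n)'-n_j'$ is a constant $\bar n$.

**Lemma 6.** *The set $\mathcal L$ contains a pair $(X,B\pi)$ with $B:E\to E'$ linear and $\Theta(X)\ne\varnothing$.*

*Proof.* Zooming in on $G$ at a point of $\Theta(G)$ gives $(X,g)\in\mathcal L$ with $\Theta(X)\neq\varnothing$. By Corollary 1 and Rademacher's theorem, there is $z\in\Theta(X)$ such that $g|_E$ is differentiable at $\pi z$. Let $A$ be the derivative.

Zoom in at $z$ and apply (L3). The norm of $M'^{\,\bar n}$ on $E'$ is $O(r^n)$, so the resulting maps equal $M'^{\,\bar n}AM^{-n}\pi+o(1)$, locally uniformly. Any limit provided by (L2) has the required form. □

## 6. The limit maps are rational

**Proposition 2.** *Let $X^*$ be a product mosaic with $\Theta(X^*)\ne\varnothing$. There are a bounded set $\Omega$ and a finite set $\mathcal Q\subset GL_d(\mathbb Q)$ with the following property. If $(X,B\pi)\in\mathcal L$, with $B$ linear, and $X\cap\Omega=X^*\cap\Omega$, then $B:E\to E'$ is an isomorphism and $B\pi=\pi'Q$ for some $Q\in\mathcal Q$.*

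*Proof.* We first make several choices that do not depend on $(X,B)$.

By Corollary 1, the mosaic $X^*$ has a peak $x^*\in\Theta(X^*)$ for a generic unit direction $v^*$. Let $U^*$ be an $\eta$-trap with maximum point $x^*$, and put $\Omega=\overline{U^*}$. Let $V\subset U^*$ be a star of $x^*$ on which $v^*\ge v^*(x^*)-\eta$.

Apply Corollary 1 again, now near $x^*$. We obtain open sets $U_0,\dots,U_d$ with closures in $U^*$, a number $\eta_1\in(0,\eta]$, and a nonempty open set $\mathcal O$ of unit directions such that:

- $X^*\cap\overline{U_i}\subset V$ for each $i$;
- any points $x_i\in U_i$, $0\le i\le d$, are affinely independent;
- each $U_i$ is an $\eta_1$-trap for every $v\in\mathcal O$.

Finally, fix $c$ so that the cells of level $c$, for both $G$ and $G'$, have diameter at most $\eta_1/\Lambda$.

Now let $h_j:X_j\to Y_j$ be rescalings that give the limit $(X,B\pi)$. We may assume that $X_j\cap\Omega=X^*\cap\Omega$. Choose $\ell'_j$ so that $h_j(x^*)\in[0,1)^d$. After passing to a subsequence, there is $b\in E'$ such that
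$$\pi'h_j\to B\pi+b\quad\text{uniformly on bounded subsets of }X.\tag{5}$$

*Step 1: the sets $h_j(V)$ are uniformly bounded.* Let $T$ be a cell of level $c$ in $Y_j$ that meets $h_j(V)$. The set $h_j^{-1}(T)$ is connected and meets $V$. By (3), the oscillation of $v^*$ on it is at most $\eta$. Property (T) gives
$$T\subset h_j(X^*\cap U^*).\tag{6}$$
By (4), there are at most $\Lambda|U^*|\,m'^{\,c}$ such cells. They cover the connected set $h_j(V)$. Hence $\operatorname{diam}h_j(V)\le R$, where $R$ does not depend on $j$ or on $(X,B)$.

*Step 2: $B$ is an isomorphism.* For $x,\tilde x\in V$, the vectors $h_j(x)-h_j(\tilde x)$ are bounded. By (1), their $F'$-components disappear in the limit of the first inequality in (3). Using (5), we get
$$|\pi(x-\tilde x)|\le\Lambda|B\pi(x-\tilde x)|.$$
Since $V$ has interior points, $B$ is injective.

By (5) and (6), a translate of the fixed set $\pi'(M'^{-c}G')$ lies within distance $o(1)$ of $b+B(E)$. This set has interior points in $E'$, so $B$ is surjective.

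*Step 3: peaks go to peaks.* For a direction $v$ of $G$, let $v'=vB^{-1}\pi'$ be the corresponding direction of $G'$. Choose $v\in\mathcal O$ so that both $v$ and $v'$ are generic. Only countably many proper subspaces have to be avoided.

Let $x_i$ be a maximum point of $v$ on $X^*\cap\overline{U_i}$. By (T), a cell of level $c$ in $X^*$ that contains $x_i$ lies in $U_i$. So $x_i$ is the maximum point of that cell, and Lemma 1 gives
$$x_i-x_0\in M^{-c}\mathbb Z^d.$$

By Step 1, we may pass to a subsequence such that $h_j(x_i)\to y_i$ and all the points $h_j(x_i)$ lie in one cell $T_i\subset Y_j$ of level $c$, independent of $j$. By (3) and (T), $h_j^{-1}(T_i)\subset U_i$. For $y\in T_i$, (5) therefore gives
$$v'(y)=v(h_j^{-1}(y))+v'(b)+o(1)\le v(x_i)+v'(b)+o(1)=v'(y_i)+o(1).$$
So $y_i$ is the maximum point of $v'$ on $T_i$, and Lemma 1 gives
$$y_i-y_0\in M'^{-c}\mathbb Z^d,\qquad|y_i-y_0|\le R.$$

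The vectors $x_i-x_0$, $1\le i\le d$, form a basis. Define $Q$ by $Q(x_i-x_0)=y_i-y_0$. Both sets of differences are bounded and lie in fixed lattices. Hence $Q$ is rational and belongs to a finite set independent of $(X,B)$.

By (5), the identity $\pi'Q=B\pi$ holds on this basis, and hence everywhere. Since $B\pi$ is injective on $\mathbb Q^d$, the matrix $Q$ is invertible. □

*Proof of Theorem 2(a).* Take $(X,B\pi)$ from Lemma 6. Proposition 2 with $X^*=X$ gives $Q\in GL_d(\mathbb Q)$ with $B\pi=\pi'Q$.

Zoom in on $X$ at a point of $\Theta(X)$. By (L3),
$$(X_n,\ M'^{\,\bar n}BM^{-n}\pi)\in\mathcal L,\qquad M'^{\,\bar n}BM^{-n}\pi=\pi'M'^{\,\bar n}QM^{-n}.$$
Along a subsequence, $X_n$ converges to a product mosaic $X^*$ with $\Theta(X^*)\ne\varnothing$. Apply Proposition 2 to this $X^*$. Since $\pi'$ is injective on $\mathbb Q^d$, the rational matrices $M'^{\,\bar n}QM^{-n}$ lie in a finite set for infinitely many $n$.

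Two of them therefore coincide, say for $n_1<n_2$ with $\bar n_1<\bar n_2$. This means that
$$M'^{\,\bar n_2-\bar n_1}Q=QM^{n_2-n_1}.\qquad\square$$

## 7. The boundaries have a common piece

Now let $k=1$. By part (a), the matrix $M'$ is also totally irreducible and non-isotropic. So Proposition 1 applies to both attractors.

Take $(X,B\pi)$ from Lemma 6. Keep the notation $h_j,b,Q,x_0,y_0$ from the proof of Proposition 2, applied with $X^*=X$. After passing to a subsequence, $Y_j\to Y$.

Let $\Gamma\subset X\times Y$ be the set of limit points of sequences $(\xi_j,h_j(\xi_j))$ with $\xi_j\in X_j$. By (5),
$$\pi'y=B\pi x+b\qquad\text{for }(x,y)\in\Gamma.\tag{7}$$
Call a direction $w$ *admissible* if both $w$ and $w'=wB^{-1}\pi'$ are generic.

**Lemma 7.** *Let $w$ be admissible, and let $(\xi_j,h_j(\xi_j))\to(x,y)$ along a set $J$ of indices. Then $x$ is a $w$-peak of $X$ if and only if $y$ is a $w'$-peak of $Y$.*

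*In that case, every neighbourhood of $x$ contains $h_j^{-1}(W)$ for some star $W$ of $y$ and all large $j\in J$. Likewise, every neighbourhood of $y$ contains $h_j(W)$ for some star $W$ of $x$ and all large $j\in J$.*

*Proof.* Let $x$ be a $w$-peak, and take an arbitrarily small trap $U$ with maximum point $x$. Let $W$ be a small star of $y$ in $Y$. For large $j\in J$, the connected set $h_j^{-1}(W)$ contains $\xi_j$. By (3), the oscillation of $w$ on it is small. So it lies in $U$ by (T). Now (5) and (7) give $w'\le w'(y)$ on $W$, so $y$ is a $w'$-peak.

Conversely, let $y$ be a $w'$-peak, and take an arbitrarily small trap $U$ with maximum point $y$. For a small star $W$ of $x$, (2) and (T) give $h_j(W)\subset U$ for large $j\in J$. Then (5) and (7) give $w\le w(x)$ on $W$. □

*Proof of Theorem 2(b).* By Proposition 1, there is a finite set $\mathcal V$ of admissible directions such that the $w$-peaks are dense in $\partial X$ and the $w'$-peaks are dense in $\partial Y$, as $w$ ranges over $\mathcal V$.

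Fix $w\in\mathcal V$. Let $(x,y),(\tilde x,\tilde y)\in\Gamma$, where $x$ and $\tilde x$ are $w$-peaks. By Lemmas 7 and 1, both $x-\tilde x$ and $y-\tilde y$ are rational. By (7),
$$\pi'(y-\tilde y)=\pi'Q(x-\tilde x).$$
Hence $y-\tilde y=Q(x-\tilde x)$. So $y-Qx$ takes a single value $b_w$ on all such pairs.

Put $\Psi_0(x)=Q(x-x_0)+y_0$. The vectors $b_w$ are finite in number. Therefore, if such a pair $(x,y)$ is close enough to $(x_0,y_0)$, then $b_w=y_0-Qx_0$, that is, $y=\Psi_0(x)$.

The point $x_0$ is a peak for an admissible direction, and $h_j(x_0)\to y_0$. By the second part of Lemma 7, every point of $X$ near $x_0$ belongs to a pair of $\Gamma$ near $(x_0,y_0)$. The same is true for every point of $Y$ near $y_0$.

Consequently, for $w\in\mathcal V$, the map $\Psi_0$ takes $w$-peaks near $x_0$ to $w'$-peaks, and $\Psi_0^{-1}$ takes $w'$-peaks near $y_0$ to $w$-peaks. By density,
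$$\Psi_0(U\cap\partial X)=\Psi_0(U)\cap\partial Y$$
for a small neighbourhood $U$ of $x_0$.

On bounded sets, $X$ and $Y$ coincide with $X_j$ and $Y_j$ for large $j$. These are affine images of $G$ and $G'$, which completes the proof. □

## 8. Classification of 2-attractors

Let $P$ be the characteristic polynomial of a 2-attractor. It is irreducible, because the constant term of every nonconstant monic factor has modulus greater than $1$, while $P(0)=\pm2$. We use three known facts:

- Every 2-attractor is connected [HSV].
- Up to affine similarity, it depends only on $P$ ([Gel], [PZ, Theorem 1]). We denote it by $G_P$.
- Opposite polynomials give affinely similar attractors [PZ, Proposition 6].

We can realize $G_P$ in the space $\mathbb R[z]/(P)$ as the set of sums $\sum_{j\ge1}a_jz^{-j}$ with $a_j\in\{0,1\}$. If $P(z)=p(z^k)$, this space is the direct sum of the subspaces $z^i\,\mathbb R[u]/(p(u))$, where $u=z^k$ and $0\le i<k$. Writing $j=kn-i$ distributes the digits among these subspaces. Hence
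$$G_{p(z^k)}\ \text{is affinely similar to}\ (G_p)^k.\tag{8}$$

**Lemma 8.** *Let $P$ be non-isotropic, let $\lambda$ be one of its roots, and put*
$$K=\mathbb Q(\lambda),\qquad L=\bigcap_{q\ge1}\mathbb Q(\lambda^q),\qquad k=[K:L].$$
*Then the only roots of unity in $K$ are $\pm1$. Moreover, $\lambda^k\in L$ and $P(z)=p(z^k)$ with $p$ totally irreducible and non-isotropic. This is the only representation of that form.*

*Proof.* The element $\lambda$ generates a prime ideal of norm $2$, so every unit is congruent to $1$ modulo $\lambda$. If $\zeta$ is a root of unity of odd prime order, then $1-\zeta$ divides that order. Hence $\zeta\notin K$. It remains to exclude $i\in K$.

Suppose that $i\in K$. The minimal polynomial $S(z)=z^n+\dots+c$ of $\lambda$ over $\mathbb Q(i)$ has coefficients in $\mathbb Z[i]$, has no zeros in the closed unit disc, and satisfies $|c|^2=2$. We apply one step of the Schur–Cohn algorithm. Put $S^*(z)=z^n\overline{S(1/\bar z)}$.

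By Rouché's theorem, $\bar cS-S^*$ has no zeros in the closed unit disc. Its constant term is $1$. If it were nonconstant, its leading coefficient would be a nonzero Gaussian integer of modulus less than $1$. Therefore $\bar cS-S^*=1$.

Reversing this identity gives $cS^*-S=z^n$. The two identities together yield $S=z^n+c$. Then all roots of $P$ have the same modulus, a contradiction.

The fields $\mathbb Q(\lambda^{q!})$ decrease, so $L=\mathbb Q(\lambda^{q_0})$ for some $q_0$. Each conjugate of $\lambda$ over $L$ is thus $\lambda$ times a root of unity. It follows that $N_{K/L}(\lambda)=\zeta\lambda^k$ with a root of unity $\zeta\in K$. Since $\zeta=\pm1$, the number $\alpha=\lambda^k$ lies in $L$.

By the definition of $L$, we have $\mathbb Q(\alpha^q)=L$ for all $q\ge1$. So the minimal polynomial $p$ of $\alpha$ is totally irreducible and has degree $d/k$. Hence $P(z)=p(z^k)$, and $p$ is non-isotropic because $P$ is.

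In any representation $P(z)=p_1(z^{k_1})$ with $p_1$ totally irreducible, we have $\mathbb Q(\lambda^{k_1})=L$. This forces $k_1=k$. □

*Proof of Theorem 1.* Affine similarity implies bi-Lipschitz equivalence. The stated condition on the polynomials implies affine similarity, by (8) and the fact on opposite polynomials. Conversely, let $G_P$ and $G_{P'}$ be bi-Lipschitz equivalent.

Suppose first that one of the polynomials, say $P$, is non-isotropic. Write $P(z)=p(z^k)$ as in Lemma 8. By (8), Theorem 2(a) applies with $G_0=G_p$, and shows that $M^s$ and $M'^{\,t}$ are conjugate. In particular, $P'$ is non-isotropic.

Comparing determinants gives $2^{ks}=2^t$, so $t=ks$. The eigenvalues of $M$ are the $k$th powers of the roots of $P$. Hence there are roots $\lambda$ of $P$ and $\lambda'$ of $P'$ with $\lambda^t=\lambda'^{\,t}$.

Thus $\lambda$ and $\lambda'$ have the same field $L$ in Lemma 8. Both have degree $d$, so they also have the same $k$. The quotient $\lambda'^{\,k}/\lambda^k$ is a root of unity in $L$, so it equals $\pm1$. Therefore $P'(z)=\tilde p(z^k)$, where $\tilde p$ is equal or opposite to $p$. The two attractors are affinely similar.

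Now let both polynomials be isotropic. Here we follow [PZ, Theorem 5], using the Hausdorff dimension of the boundary as the invariant. By [PZ, Theorems 3 and 4], each attractor is affinely similar to a cube, to a product of $d/2$ twindragons, or to a product of $d/2$ tame twindragons.

The boundaries of the twindragon and the tame twindragon have dimension $2\log_2\xi$, where $\xi$ is the real root of $x^3-x^2-2$ and of $x^3-x-2$ respectively (see [DKV, AT]). These values are approximately $1.52$ and $1.21$. So the three boundaries in $\mathbb R^d$ have the distinct dimensions $d-1$, $d-2+1.52\ldots$ and $d-2+1.21\ldots$.

By invariance of domain, a bi-Lipschitz bijection takes boundary onto boundary. It preserves Hausdorff dimension, so the two attractors are of the same type. □

**Remark 3.** The criterion "equal or opposite" must be applied to $p$, rather than to $P$ as in [PZ, Corollary 6]. For example, $z^6-z^2+2$ and $z^6-z^2-2$ are neither equal nor opposite. By (8), both generate the Cartesian square of the attractor of $z^3-z+2$.
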